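\documentclass[prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\RE}{\mathrm{Re}}

\begin{document}
\title{Exact Inversion of the Spin Susceptibility from Imperfect Nesting;
Determination of Line Nodes, Phase and $\mathbf d$ Vector by Neutron Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for the dynamical spin susceptibility of a
weak-coupling superconductor with nearly nested Fermi sheets at $T=0$.
The susceptibility is obtained for an arbitrary singlet, triplet, nonunitary
or mixed order parameter. We prove a sum rule that uses a finite window of
energy and momentum to separate the overlapping contributions of different
Fermi momenta. For any nonzero interlayer hopping, the spectrum determines
every continuous order parameter depending on $k_z$, up to a constant phase
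and complex conjugation. If the order parameter is a spin factor times an
orbital factor, the conjugation may act on each factor separately.
The horizontal line nodes are always unique, whereas at perfect nesting they
are not. For analytic unitary triplet states depending on both transverse
momenta, the nodes are again unique, and the $\mathbf d$ vector is
determined under an explicit condition.
\end{abstract}
\maketitle

\section{Introduction}

The order parameter of Sr$_2$RuO$_4$\cite{Maeno} is still unsettled.
The drop of the Knight shift\cite{Pustogow} has excluded the triplet state
that was long favored, and both vertical\cite{Hassinger} and
horizontal\cite{Iida} line nodes have been reported.
The quasi-one-dimensional sheets of its Fermi surface are nearly nested and
give a strong neutron signal\cite{Sidis}. A resonance modulated along $Q_z$
has been reported below $T_c$\cite{Iida}, while other experiments have found
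no resonance\cite{Kunkemoller,Jenni}.

The coherence factors of a triplet superconductor depend on the direction
of the spin\cite{Joynt,Kee,Morr}. Yakiyama and Hasegawa\cite{YH} calculated
the susceptibility of perfectly nested sheets for three order parameters
with $\mathbf d\parallel\hat{\mathbf z}$. They found that the polarization
of the coherence peak depends on $Q_z$, and proposed to locate horizontal
line nodes by scanning $Q_z$. Later calculations for
Sr$_2$RuO$_4$\cite{Iida} and UTe$_2$\cite{Chen,Shimura} also compare the
spectra of selected candidates. Such a comparison leaves open whether an
order parameter outside the list gives the same spectrum.

Direct methods have been proposed for two-dimensional singlet
superconductors. Flatt\'e\cite{Flatte} obtained the magnitude of the gap
from the threshold for creating two quasiparticles, and Flatt\'e, Quinlan
and Scalapino\cite{FQS} obtained the relative phase from the jump of the
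phonon linewidth at that threshold. Das, Markiewicz and Bansil\cite{Das}
read the gap of the cuprates from the dispersion of the magnetic peaks.
These methods use the fact that a given wave vector selects a few isolated
points of the Fermi surface. This fails in a direction in which the warping
of nested sheets is comparable to the gap or smaller, because a continuum
of thresholds then overlaps.

In this paper we show that the overlap can be removed exactly, for any
nonzero warping. The contribution of each pair of Fermi momenta is
recovered by a linear transform of the spectrum, and these contributions
determine the whole $2\times2$ order parameter. For horizontal line nodes
no list of candidates, symmetry or genericity assumption is needed.
The transform is a Radon transform over parabolas, whose invertibility is
known in integral geometry\cite{Denecker,Rubin}; we prove the finite-window
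form that we need. The last step adapts the factorization argument of phase
retrieval\cite{Bruck} to a problem with real test vectors\cite{Evans}.

\section{dynamical spin susceptibility for an arbitrary order parameter}

We consider two Fermi sheets at $k_x\approx\pm k_F$, with the lattice
constants set to $1$. We write $\mathbf K=(k_F+k,\mathbf p)$ with
$\mathbf p=(k_y,k_z)$. The states $\pm\mathbf K$ have the energy
\begin{equation}
 \xi=vk+\epsilon(\mathbf p),
\end{equation}
where $v>0$ and the warping $\epsilon(\mathbf p)$ are taken as known.
This linearized band applies when the gap, the warping and the energy
transfer are small compared with the band width. All results below are
exact for this model in mean-field theory at $T=0$.

The order parameter at $\mathbf K$ is $D(\mathbf p)\,e$, where
$e=i\sigma^y$ and
\begin{equation}
 D(\mathbf p)=\psi(\mathbf p)+\mathbf d(\mathbf p)\cdot\bm\sigma .
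\end{equation}
Its value on the other sheet follows from Fermi statistics, so the singlet
part $\psi$ and the triplet part $\mathbf d$ are arbitrary complex
continuous functions. With the electron operators
$c_{\mathbf K}=a_{\mathbf K}$ and $h_{\mathbf K}=e\,a^\dagger_{-\mathbf K}$,
the Hamiltonian is
\begin{equation}
 {\cal H}=\sum_{\mathbf K}(c^\dagger_{\mathbf K},h^\dagger_{\mathbf K})
 \begin{pmatrix}\xi&D\\ D^\dagger&-\xi\end{pmatrix}
 \begin{pmatrix}c_{\mathbf K}\\ h_{\mathbf K}\end{pmatrix}.
\end{equation}
Let $D=\sum_{a=1,2}m_ax_ay_a^\dagger$ be the singular value decomposition.
The $m_a\ge0$ are the quasiparticle gaps, and $M$ denotes an upper bound
for them. The eigenvectors of energy $E_a=\sqrt{\xi^2+m_a^2}$ are
$(\alpha_ax_a,\beta_ay_a)$, with
$\alpha_a=\sqrt{(1+\xi/E_a)/2}$ and $\beta_a=\sqrt{(1-\xi/E_a)/2}$.

We take the wave vector $\mathbf Q=(2k_F+\kappa/v,\mathbf q)$ and normalize
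the absorptive part of the susceptibility as
\begin{equation}
 W_{ij}(\kappa,\mathbf q,\omega)=8v\,\chi^{0\prime\prime}_{ij}
 =\frac{8\pi v}{N}\langle0|S_i^\dagger\,\delta(\omega-{\cal H})\,S_j|0\rangle .
\end{equation}
Here $N$ is the number of sites, $\omega>0$, and the ground-state energy is
zero. The spin operator moves an electron from $-\mathbf K'$ to
$\mathbf K$, where $\mathbf K+\mathbf K'=\mathbf Q$:
\begin{equation}
 S_j=\frac12\sum_{\mathbf K}c^\dagger_{\mathbf K}\Gamma_jh^\dagger_{\mathbf K'},
 \qquad \Gamma_j=\sigma^je^T=\Gamma_j^T .
\end{equation}
A prime will always refer to $\mathbf K'$. In particular
$\mathbf p'=\mathbf q-\mathbf p$ and
\begin{equation}
 \xi+\xi'=\kappa+u,\qquad u=\epsilon(\mathbf p)+\epsilon(\mathbf p').
\end{equation}

The operator $S_j$ creates the quasiparticles $(\mathbf K,a)$ and
$(\mathbf K',b)$ with the amplitude
$\frac12\alpha_a\beta'_b\,x_a^\dagger\Gamma_jy_b'^*$. The direct and
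exchange contractions give
\begin{equation}
 W_{ij}=\Big\langle\sum_{ab}\int d\xi\,\delta(\omega-E_a-E'_b)\,
 \frac{(E_a+\xi)(E'_b-\xi')A^{ab}_{ij}-B^{ab}_{ij}}{4E_aE'_b}\Big\rangle ,
\end{equation}
where $\langle\cdots\rangle$ is the average over $\mathbf p$ and
\begin{eqnarray}
 A^{ab}_{ij}&=&(x_a^\dagger\Gamma_iy_b'^*)^*\,x_a^\dagger\Gamma_jy_b'^*
 =\Tr[\sigma^ix_ax_a^\dagger\sigma^j\adj(y'_by_b'^\dagger)],\nonumber\\
 B^{ab}_{ij}&=&m_am'_b\,(x_a^\dagger\Gamma_iy_b'^*)^*\,y_a^\dagger\Gamma_jx_b'^*
 =m_am'_b\Tr[\sigma^ix_ay_a^\dagger\sigma^j\adj(y'_bx_b'^\dagger)].
 \label{AB}
\end{eqnarray}
The operation $\adj X=e^TX^Te$ preserves traces, reverses products and
changes $\bm\sigma$ into $-\bm\sigma$.

The $\xi$ integral is the two-body phase space of relativistic particles in
one dimension. Put $\xi=m_a\sinh\eta$, $\xi'=m'_b\sinh\eta'$ and
\begin{equation}
 s=\omega^2-(\kappa+u)^2,\qquad
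 \lambda_{ab}=(s-m_a^2-m_b'^2)^2-4m_a^2m_b'^2 .
\end{equation}
Then $d\xi/(E_aE'_b)$ becomes $d\eta\,d\eta'\,\delta(\kappa+u-\xi-\xi')$.
The two delta functions can be satisfied only for $s\ge(m_a+m'_b)^2$, with
$\eta-\eta'=\pm\eta_0$ and $2m_am'_b\cosh\eta_0=s-m_a^2-m_b'^2$.
Each solution has the Jacobian $m_am'_b\sinh\eta_0=\sqrt{\lambda_{ab}}/2$,
and $(E_a+\xi)(E'_b-\xi')=m_am'_be^{\pm\eta_0}$. We obtain
\begin{eqnarray}
 W(\kappa,\mathbf q,\omega)&=&
 \big\langle w(\omega^2-(\kappa+u)^2;\mathbf p,\mathbf p')\big\rangle ,
 \label{W}\\
 w(s;\mathbf p,\mathbf p')&=&\mathrm{Sym}\sum_{ab}
 \frac{\Theta(s-(m_a+m'_b)^2)}{\sqrt{\lambda_{ab}}}
 \Big[\frac{s-m_a^2-m_b'^2}{2}A^{ab}-B^{ab}\Big],
 \label{w}
\end{eqnarray}
where $\Theta$ is the step function. Sym is the average over the exchange
$\mathbf p\leftrightarrow\mathbf p'$, which leaves $u$ and
$\langle\cdots\rangle$ unchanged. Vanishing gaps are included by taking the
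limit. Since $|A^{ab}_{ij}|\le1$ and $|B^{ab}_{ij}|\le m_am'_b$, each term is
bounded by $\partial\sqrt{\lambda_{ab}}/\partial s$. Hence $w$ is integrable
over finite intervals of $s$, uniformly in $\mathbf p$.

The kernel $w$ is unchanged by $D\to e^{i\phi}D$ with constant $\phi$.
It is also unchanged by $D\to D^\dagger$, that is, by complex conjugation of
$\psi$ and $\mathbf d$. Indeed this interchanges $x$ and $y$, and applying
adj inside the traces in Eq.~(\ref{AB}) turns each of them into its exchange
partner.

For $s>4M^2$ the kernel is analytic in $s$. Because
$\sum_{ab}A^{ab}_{ij}=2\delta_{ij}$, it behaves at large $s$ as
\begin{equation}
 w_{ij}=\delta_{ij}-C_{ij}(\mathbf p,\mathbf p')/s+O(s^{-2}),
 \label{tail}
\end{equation}
with
\begin{eqnarray}
 C_{ij}&=&\mathrm{Sym}\,\Tr[\sigma^iD\sigma^j\adj D'^\dagger]\nonumber\\
 &=&2\delta_{ij}\RE(\psi\psi'^*+\mathbf d\cdot\mathbf d'^*)
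 -2\RE(d_id_j'^*+d_jd_i'^*)
 -2i\varepsilon_{ijk}\RE(\psi d_k'^*+d_k\psi'^*).
 \label{C}
\end{eqnarray}
For unitary states, in which $m_1=m_2=m$, Eq.~(\ref{w}) reduces to
\begin{equation}
 w_{ij}=\Theta(s-(m+m')^2)\,
 \frac{(s-m^2-m'^2)\delta_{ij}-C_{ij}}{\sqrt\lambda}.
 \label{unitary}
\end{equation}
For $D=\Delta\sigma^z$ and $\kappa=u=0$ this gives
$W_{zz}=1/W_{xx}=\omega/\sqrt{\omega^2-4\Delta^2}$ above $2\Delta$, which is
the coherence peak of Ref.~\onlinecite{YH}.

Polarized neutrons measure the block of the susceptibility perpendicular to
the scattering vector. Three linearly independent scattering vectors
equivalent to $\mathbf Q$ therefore give the whole tensor. If an interaction
$U$ is included in the random phase approximation (RPA), the measured spectra
at $\pm\mathbf Q$ give $\chi$ through the Kramers--Kronig relation, and then
$\chi^0=(1+\chi U)^{-1}\chi$. The uniqueness results below thus hold in the
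RPA with a given $U$, although this preliminary step uses the spectrum at
all energies.

\section{order parameter from the nearly nested Fermi surface}

In Eq.~(\ref{W}) the spectrum of each pair $(\mathbf p,\mathbf p')$ is
centered at $\kappa=-u$. We use this displacement to separate the pairs.
Define
\begin{equation}
 I(S;\mathbf p,\mathbf p')=\int_0^Sw(s;\mathbf p,\mathbf p')\,ds .
\end{equation}
For every entire function $\Pi$ that is real on the real axis, we have the
sum rule
\begin{equation}
 \big\langle\Pi(u)\,I(S;\mathbf p,\mathbf p')\big\rangle
 =\frac2\pi\int_0^{\sqrt S}\frac{\omega\,d\omega}{\sqrt{S-\omega^2}}
 \int d\kappa\;W(\kappa,\mathbf q,\omega)\,
 \RE\,\Pi\big(-\kappa+i\sqrt{S-\omega^2}\big).
 \label{sum}
\end{equation}

To prove it, insert Eq.~(\ref{W}) on the right. The integrals converge
absolutely. At fixed $\mathbf p$ use the variables $y=\kappa+u$ and
$s=\omega^2-y^2$, for which $2\omega\,d\omega\,d\kappa=ds\,dy$.
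With $R=\sqrt{S-s}$, the coefficient of $w(s)$ for $0<s<S$ is
\begin{equation}
 \frac1\pi\int_{-R}^{R}dy\,
 \frac{\RE\,\Pi(u-y+i\sqrt{R^2-y^2})}{\sqrt{R^2-y^2}}
 =\frac1{2\pi}\int_{-\pi}^{\pi}d\gamma\;\Pi(u+Re^{i\gamma})=\Pi(u).
\end{equation}
Here we put $y=-R\cos\gamma$ and used the mean value property of analytic
functions. This proves Eq.~(\ref{sum}).

From now on we suppose that $W$ is known for $\omega<\Omega$, with some
$\Omega>2M$. Since $W=0$ for $|\kappa|>\omega+\max|u|$, the data occupy a
finite window. When two order parameters $D$ and $\tilde D$ are compared,
$M$ bounds the gaps of both.

We treat three cases. In cases A and B the order parameter depends on $k_z$
only, and the interlayer hopping is absent and present, respectively.
In case C the order parameter depends on both $k_y$ and $k_z$.

\subsection{case A}

If $\epsilon$ does not depend on $k_z$, the spectrum contains only the
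average of $w$ over $k_z$. This average does not determine the order
parameter.

First, the shift of both $k_z$ and $k_z'$ by $\pi$ leaves $q_z$ unchanged
modulo $2\pi$. Therefore the two states
\begin{equation}
 d_z=\Delta(c\pm\cos k_z),\qquad 0<c<1,
\end{equation}
have identical spectra, although their nodes lie at $\cos k_z=\mp c$.
They are related by reversing the sign of the electron operators on every
second layer.

Second, consider $d_z=\Delta e^{ink_z}$ or $\psi=\Delta e^{ink_z}$ with an
integer $n\neq0$. In Eq.~(\ref{unitary}) the gaps are constant, and
$C\propto\cos n(2k_z-q_z)$ averages to zero. All these states have the same
spectrum. At perfect nesting even a singlet and a triplet state can thus be
indistinguishable.

\subsection{case B}

Now let
\begin{equation}
 \epsilon(\mathbf p)=\epsilon_y(k_y)-2t\cos k_z,\qquad t\neq0,
\end{equation}
with any continuous $\epsilon_y$ and any ratio $t/M$. Our main result is the
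following.

\emph{Suppose that two continuous order parameters $D(k_z)$ and
$\tilde D(k_z)$ give the same $W$ for $\omega<\Omega$, for all $\kappa$ and
$q_z$, at one value of $q_y$. Then}
\begin{equation}
 \tilde D=e^{i\phi}D\quad\textit{or}\quad\tilde D=e^{i\phi}D^\dagger
 \label{main}
\end{equation}
\emph{with a constant $\phi$, unless $D=f(k_z)D_0$ with a scalar function $f$
and a constant matrix $D_0$. In that case the only further possibilities are
$\tilde D=e^{i\phi}f^*D_0$ and $\tilde D=e^{i\phi}fD_0^\dagger$.}

None of these operations changes the gaps $m_a(k_z)$, so the line nodes are
always unique. The ambiguity (\ref{main}) is unavoidable, as shown in
Sec.~II. The further possibilities add nothing for singlet or unitary triplet
states, for which $D_0$ can be chosen Hermitian. They do occur for
$D_0=1+i\sigma^z$, where $m$ and $C$ are both unchanged by $f\to f^*$.

We first recover $C$ from the spectrum. Put $k_z=q_z/2+\theta$ and
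$k_z'=q_z/2-\theta$. Then
\begin{equation}
 u=u_y-g\cos\theta,\qquad g=4t\cos\frac{q_z}2,\qquad
 u_y=\epsilon_y(k_y)+\epsilon_y(q_y-k_y),
\end{equation}
and $g\ne0$ for $|q_z|<\pi$. The linear map
$\Pi(z)\mapsto\langle\Pi(z+u_y)\rangle$ preserves the degree and the leading
coefficient of a polynomial, so it is invertible. There is therefore a
polynomial $\Pi_\ell$ with $\langle\Pi_\ell(z+u_y)\rangle=T_\ell(-z/g)$,
where $T_\ell$ is the Chebyshev polynomial. With $\Pi=\Pi_\ell$, the left
side of Eq.~(\ref{sum}) is
\begin{equation}
 I_\ell(S,q_z)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\cos\ell\theta\;
 I\Big(S;\frac{q_z}2+\theta,\frac{q_z}2-\theta\Big).
\end{equation}
The function $I$ is bounded and even in $\theta$. Hence
\begin{equation}
 I\Big(S;\frac{q_z}2+\theta,\frac{q_z}2-\theta\Big)
 =I_0(S,q_z)+2\sum_{\ell\ge1}I_\ell(S,q_z)\cos\ell\theta ,
 \label{inv}
\end{equation}
with convergence in mean square. Equations (\ref{sum}) and (\ref{inv}) give
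the contribution of each pair $(k_z,k_z')$ as a linear transform of the data.

Using rational $S$ and continuity in $S$, we know $I$ for all $S\le\Omega^2$
at almost every pair. Thus $w$ is known for $4M^2<s<\Omega^2$, and by
analyticity for all $s>4M^2$. Equation (\ref{tail}) then gives $C$ at almost
every pair, and by continuity at every pair.

It remains to recover $D$ from $C$. Write $D_\mu=(\psi,\mathbf d)$ with
$\mu=0,\dots,3$, and
$X_{\mu\nu}=\frac12\RE(D_\mu D_\nu'^*+D_\nu D_\mu'^*)$.
Equation (\ref{C}) reads
\begin{equation}
 C_{ij}=2\delta_{ij}\sum_\mu X_{\mu\mu}-4X_{ij}-4i\varepsilon_{ijk}X_{0k}.
\end{equation}
It follows that $C=\tilde C$ is equivalent to
\begin{equation}
 X-\tilde X=b(k_z,k_z')\,\mathrm{diag}(-1,1,1,1)
 \label{b}
\end{equation}
for some real function $b$.

The real and imaginary parts of the $D_\mu$ and $\tilde D_\mu$ span a
finite-dimensional space of functions. We choose finitely many points $k_n$
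such that a function in this space is zero if it vanishes at all of them.
Define the bilinear polynomial
\begin{equation}
 F(z,l)=\sum_{\mu,n}z_\mu l_nD_\mu(k_n),
\end{equation}
and likewise $\tilde F$. For real $z=(z_0,\mathbf z)$ and real $l$,
Eq.~(\ref{b}) gives
\begin{equation}
 |F|^2-|\tilde F|^2=(|\mathbf z|^2-z_0^2)\,b_l,\qquad
 b_l=\sum_{n,n'}l_nl_{n'}b(k_n,k_{n'}).
\end{equation}
At fixed $l$ and $z_0=0$, the condition $F=0$ consists of two real linear
equations for the three components of $\mathbf z$. It has a nonzero solution,
and so $b_l\le0$. Interchanging $F$ and $\tilde F$ gives $b_l\ge0$.
We thus have the polynomial identity
\begin{equation}
 FF^*=\tilde F\tilde F^*,
\end{equation}
where the star conjugates the coefficients.

If $F=0$, then $\tilde F=0$. If $F$ is irreducible, it divides $\tilde F$ or
$\tilde F^*$. The degrees are equal, so $\tilde F=e^{i\phi}F$ or
$e^{i\phi}F^*$. If $F$ is reducible, bilinearity forces
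$F=F_1(z)F_2(l)$ with linear factors, which means that $D$ has the product
form. By unique factorization $\tilde F$ is then a phase times one of
$F_1,F_1^*$ times one of $F_2,F_2^*$. In each case we obtain linear relations
among the $D_\mu$, the $\tilde D_\mu$ and their conjugates at the points
$k_n$. By the choice of these points the relations hold for all $k_z$.
This completes the proof.

For unitary states the continuation in $s$ is not needed. The function
$I(S;k_z,k_z)$ sets in at $S=4m(k_z)^2$, which gives the gap, and
Eq.~(\ref{unitary}) then gives $C$ from a single value of $s>4M^2$.
For example, if $\mathbf d$ is real and parallel to $\hat{\mathbf z}$, and
$k_0$ is not a node, then
\begin{equation}
 d_z(k_z)=\pm\frac{C_{zz}(k_z,k_0)}{\sqrt{-2C_{zz}(k_0,k_0)}},
\end{equation}
with one sign for all $k_z$.

Each harmonic in Eq.~(\ref{inv}) is stable against errors in the data. Take
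$\epsilon_y\propto\cos k_y$ and $q_y=\pi$, so that $u_y=0$, and integrate over
$|\kappa|\le|g|+\omega$. The argument $\zeta$ of $T_\ell$ lies within
$\Omega/|g|$ of the interval $[-1,1]$. Since
$|T_\ell(\zeta)|\le(|\zeta-1|+|\zeta+1|)^\ell$, an error of at most
$\delta W$ in a component of $W$ produces an error
\begin{equation}
 |\delta I_\ell|\le\delta W\;\Omega\Big(\Omega+\frac{4|g|}\pi\Big)
 \Big(2+\frac{2\Omega}{|g|}\Big)^\ell .
 \label{error}
\end{equation}
For $\ell\ge1$ this bound diverges as $t\to0$, in agreement with case A.

\subsection{case C}

Let $\epsilon(\mathbf p)$ be any real analytic function whose absolute
minimum is nondegenerate and is attained at a single point $\mathbf p_0$ of
the transverse zone. We consider unitary triplet states with real analytic
$\mathbf d(\mathbf p)$, whose direction may vary. Put $\rho=|\mathbf d|^2$.
Let $J(\mathbf p)$ be the determinant whose three rows are the $(yy,zz,yz)$
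components of
\begin{equation}
 \partial_i\partial_j\epsilon,\qquad\partial_i\partial_j\rho,\qquad
 \partial_i\rho\,\partial_j\rho .
 \label{three}
\end{equation}

\emph{If two such states give the same $W$ for $\omega<\Omega$, for all
$\kappa$ and for $\mathbf q$ near $2\mathbf p_0$, then
$|\tilde{\mathbf d}|=|\mathbf d|$ everywhere. If in addition $\mathbf d$ is
real up to a constant phase, or $J$ is not identically zero, then
$\tilde{\mathbf d}=e^{i\phi}\mathbf d$ or $e^{i\phi}\mathbf d^*$.}

To show this, put $\mathbf q=2\mathbf P$, $\mathbf p=\mathbf P+\bm\theta$ and
$\mathbf p'=\mathbf P-\bm\theta$. For $\mathbf P$ near $\mathbf p_0$,
\begin{equation}
 u=2\epsilon(\mathbf P)+\bm\theta\cdot H\bm\theta+O(\theta^4),\qquad
 H=\partial\partial\epsilon(\mathbf P)>0,
\end{equation}
has its only absolute minimum at $\bm\theta=0$. The $S$ derivative of
Eq.~(\ref{sum}) with $\Pi(u)=e^{-\tau u}$ gives
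$\langle e^{-\tau u}w(s)\rangle$ for $4M^2<s<\Omega^2$. In this range $w$ is
analytic in $\bm\theta$, and Laplace's method applies as $\tau\to\infty$.
The leading term gives
\begin{equation}
 w_{ij}(s;\mathbf P,\mathbf P)
 =\frac{(s-4\rho)\delta_{ij}+4\RE(d_id_j^*)}{\sqrt{s(s-4\rho)}} .
\end{equation}
The largest eigenvalue is $(1-4\rho/s)^{-1/2}$, and its eigenvector is the
axis of $\mathbf d$. Hence $\tilde\rho=\rho$ near $\mathbf p_0$, and
everywhere by analyticity.

Unless $\mathbf d\equiv0$, we can take a small disk near $\mathbf p_0$ on
which $\rho>0$. There $\mathbf d=e^{i\varphi}\mathbf n$ and
$\tilde{\mathbf d}=e^{i\tilde\varphi}\mathbf n$, with the same real vector
$\mathbf n$ and analytic phases. Since
$\Tr\,C=2\RE(\mathbf d\cdot\mathbf d'^*)$, the equality of the traces of the
two spectra gives $\langle e^{-\tau u}Y/\sqrt\lambda\rangle=0$, where
\begin{eqnarray}
 Y&=&\mathbf n\cdot\mathbf n'\,
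 [\cos(\varphi-\varphi')-\cos(\tilde\varphi-\tilde\varphi')]
 =\bm\theta\cdot G\bm\theta+O(\theta^4),\\
 G_{ij}&=&2\rho\,(\partial_i\tilde\varphi\,\partial_j\tilde\varphi
 -\partial_i\varphi\,\partial_j\varphi).
\end{eqnarray}
Expanding $\lambda=s^2-2s(m^2+m'^2)+(m^2-m'^2)^2$ about $\mathbf P$, we get
\begin{equation}
 \sqrt{\frac{s(s-4\rho)}{\lambda}}
 =1+\frac{\bm\theta\cdot(\partial\partial\rho)\bm\theta}{s-4\rho}
 -\frac{2(\bm\theta\cdot\partial\rho)^2}{s(s-4\rho)}+O(\theta^4).
\end{equation}

Let $(G,L)=\Tr(H^{-1}GH^{-1}L)$, which is a scalar product on real symmetric
matrices. With the Gaussian weight $e^{-\bm\theta\cdot H\bm\theta}$, the mean
of $\bm\theta\cdot G\bm\theta$ is $(G,H)/2$, and its covariance with
$\bm\theta\cdot L\bm\theta$ is $(G,L)/2$. The term of relative order
$\tau^{-1}$ in the Laplace expansion therefore gives $(G,H)=0$. If $\varphi$
is constant, this already forces $\partial\tilde\varphi=0$. In general the
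term of order $\tau^{-2}$ gives
\begin{equation}
 c_0+\frac{(G,\partial\partial\rho)}{2(s-4\rho)}
 -\frac{(G,\partial\rho\,\partial\rho)}{s(s-4\rho)}=0,
\end{equation}
where $c_0$ comes from the quartic terms of $Y$ and $u$ and does not depend
on $s$. The three functions of $s$ are linearly independent, so $G$ is
orthogonal to all three matrices (\ref{three}).

If $J$ is not identically zero, we can choose the disk so that $J\neq0$ on
it. Then $G=0$, which means $\partial\tilde\varphi=\pm\partial\varphi$ at each
point. By analyticity one sign holds on the whole disk. The resulting
relation between $\tilde{\mathbf d}$ and $\mathbf d$ or $\mathbf d^*$ extends
to the whole zone, which proves the statement.

As an example, take the state studied in Refs.~\onlinecite{YH} and
\onlinecite{ZR},
\begin{equation}
 d_z=\Delta\Big(\sin\frac{k_F}2\cos\frac{k_y}2
 +i\cos\frac{k_F}2\sin\frac{k_y}2\Big)\cos\frac{k_z}2 ,
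\end{equation}
on the body-centered lattice with
$\epsilon=-2t_y\cos k_y-4t_z\cos(k_y/2)\cos(k_z/2)$ and $t_y,t_z>0$.
Here $\rho=r(k_y)\cos^2(k_z/2)$ with
$r=\Delta^2(1-\cos k_F\cos k_y)/2$. Near the line node,
\begin{equation}
 J=-\frac{t_y}{8}\,r^2\frac{dr}{dk_y}\cos k_y\;(k_z-\pi)^3
 +O\big((k_z-\pi)^4\big).
\end{equation}
This is not identically zero if $\cos k_F\ne0$. The spectrum then identifies
this state, up to Eq.~(\ref{main}), among all analytic unitary triplet states.

Some condition on a complex $\mathbf d$ is necessary. For
$\epsilon=-2t_y\cos k_y-2t_z\cos k_z$, the states
$d_z=\Delta e^{i(k_y\pm k_z)}$ have the same spectrum, because $u$ is even in
$\theta_z$.

\section{comparison with spin-singlet superconductivity}

For a singlet state Eq.~(\ref{unitary}) becomes, above the threshold,
\begin{equation}
 w_{ij}=\delta_{ij}\,\frac{s-|\psi+\psi'|^2}{\sqrt\lambda}.
\end{equation}
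At the threshold the numerator is $4|\psi\psi'|\sin^2(\delta\varphi/2)$,
where $\delta\varphi$ is the relative phase. This is the familiar magnetic
coherence factor\cite{FQS}. The threshold methods\cite{Flatte,FQS,Das} read
such information for an isolated pair of points. Equation (\ref{inv})
supplies it for every pair, even when all thresholds overlap. Since $W$ is
isotropic, unpolarized neutrons suffice for a singlet state.

In case B the converse also holds: an isotropic spectrum implies singlet
pairing. If $W_{ij}\propto\delta_{ij}$ in the window, the linear inversion
gives $C_{ij}\propto\delta_{ij}$. By Eq.~(\ref{C}) at $k_z'=k_z$, the matrix
$\RE(d_id_j^*)$ is then proportional to $\delta_{ij}$. Its rank is at most
two, so $\mathbf d=0$. Case A shows that this test fails at perfect nesting.

\section{conclusion}

The spin spectrum of nearly nested Fermi sheets can be inverted. A scan of
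$Q_z$ on perfectly nested sheets distinguishes particular
candidates\cite{YH}, but it does not determine the order parameter in general.
With any nonzero interlayer hopping, a scan of both $Q_x$ and $Q_z$ determines
an arbitrary $k_z$-dependent order parameter, apart from the constant phase
and the conjugations listed in case B. This includes its line nodes, its
phase variation, its $\mathbf d$ vector and any admixture of singlet and
triplet pairing.

These results concern a clean pair of sheets with a known linearized
dispersion, in mean-field theory or the RPA at $T=0$. An application to
Sr$_2$RuO$_4$ would also have to treat spin-orbit coupling, the hybridization
of the bands and the signal from the other sheets, and we draw no conclusion
about its order parameter here. With noisy data only finitely many harmonics
in Eq.~(\ref{inv}) can be obtained, and Eq.~(\ref{error}) states an accuracy
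of $W$ that suffices for each of them.

\end{document}
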